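\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cU{{\mathcal U}}
\def\cH{{\mathcal H}}
\def\tZ{\widetilde Z}
\def\tV{\widetilde V}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\title{Smooth blow-ups of quadrics with a projective bundle structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth connected subvarieties $Z$ of a smooth complex quadric $Q^n$ such that the blow-up of $Q^n$ along $Z$ is a projective bundle. No assumption is made on the dimension of $Z$, on the rank of the bundle, or on its base.
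\end{abstract}

\maketitle

\section{Introduction}

Projective bundles and smooth blow-ups are the two simplest types of extremal contraction, and a variety of Picard number two seldom carries two such structures. Two blow-down maps onto projective space define a special Cremona transformation \cite{CK,ESB}, and varieties with two projective bundle structures are studied in \cite{ORS}. The mixed case leads to the following problem.

\begin{problem}\label{prob}
Given a smooth Fano variety of Picard number one, find all smooth connected subvarieties along which its blow-up is a projective bundle.
\end{problem}

For projective space, nonlinear centers were found by Ray \cite{Ray} and by Galkin and Nagaraj \cite{GN}. Assuming Hartshorne's conjecture on complete intersections, Sarkar \cite{Sar} classified those for which the base of the bundle is a projective space. The projected Severi varieties give $\P^1$-bundles over other bases, by work of Iliev and Manivel \cite{IM}. These are congruences of lines of the kind studied by Peskine \cite{Pes}.

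Less is known for a quadric $Q^n$. D.~Li \cite{Li} treated centers of dimension at most one and found only a line in $Q^3$. Blow-ups along maximal linear subspaces are described in \cite{Vats,BSV,Sar}, and \cite{Sar} also contains classification results, under additional assumptions, for bundles over a projective space. The classification of rank two Fano bundles by Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS} covers $\P^1$-bundles over a base whose second and fourth cohomology groups are cyclic.

We solve Problem~\ref{prob} for quadrics of every dimension.

\begin{theorem}\label{main}
Let $Q^n\subset\P^{n+1}$ be a smooth quadric with $n\geq3$, and let $Z\subset Q^n$ be a smooth connected subvariety of codimension at least two. Then $\Bl_ZQ^n$ is a projective bundle if and only if $Z\subset\P^{n+1}$ is one of the following:
\begin{enumerate}
\item a linear subspace of dimension $\lfloor n/2\rfloor$;
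\item the Segre variety $\P^1\times\P^{2l-1}$, where $n=4l-2$ and $l\geq2$;
\item a smooth hyperplane section of $\P^1\times\P^3$, where $n=5$;
\item the spinor variety $S^{10}\subset\P^{15}$, where $n=14$;
\item a smooth hyperplane section of $S^{10}$, where $n=13$;
\item a smooth hyperplane section of the isomorphic projection to $\P^{n+2}$ of one of the Severi varieties $\P^2\times\P^2$, $G(2,6)$, $\mathbb{OP}^2$, where $n=5$, $11$, $23$, respectively.
\end{enumerate}
The fibers of the bundle have dimension $\lfloor n/2\rfloor$, $3$, $2$, $7$, $6$ and $1$, respectively. A general fiber meets the exceptional divisor in a hypersurface of degree one in {\rm(i)}, of degree two in {\rm(ii)--(v)}, and of degree three in {\rm(vi)}.
\end{theorem}

The examples are easily derived from known constructions, and the content of the theorem is that there are no others. The proof does not use Hartshorne's conjecture, and it does not assume that the ample generator on the base is globally generated.

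In Section~2 we set up the numerical invariants, state the results that we quote, and check the examples. As in \cite{CK,ESB,MOS}, numerical restrictions come from comparing the two descriptions of the blow-up; here we compare the two expressions for its Chern character. Section~3 deals with linear centers, with some centers of codimension two, and with the case leading to Severi varieties. In Section~4 we complete the proof according to the degree in which a fiber meets the exceptional divisor.

\subsection*{Notation and Conventions}
We work over $\C$, and follow \cite{Ful} for intersection theory.
\begin{itemize}
\item A \emph{projective bundle} is a smooth morphism of projective varieties whose fibers are projective spaces of positive dimension.
\item $\P(\cU)$ denotes the space of lines in a vector space or vector bundle $\cU$.
\item For a vector bundle $\cU$ we put $p_k(\cU)=k!\ch_k(\cU)$. Pull-backs of cohomology classes are often omitted from the notation.
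\item $\Sec Z$ is the secant variety of $Z$, and $\widehat T_zZ$ is the tangent space to the affine cone over $Z$ at $z$.
\item A homogeneous polynomial map and its polarization are denoted by the same letter, so that $m(v)=m(v,v)$ for a quadratic map $m$.
\end{itemize}

\section{Preliminaries}

\subsection{The two contractions}\label{setup}

Let $Q\subset\P(V)$ be the quadric defined by a nondegenerate form $q$, where $\dim V=n+2\geq5$. Let $\iota:Z\hookrightarrow Q$ be a smooth connected subvariety of codimension $r\geq2$ with normal bundle $N$. Let $\pi:X\to Q$ be the blow-up along $Z$, let $j:E\hookrightarrow X$ be the exceptional divisor, and let $x$ be the hyperplane class.

Except in \S\ref{quoted} and \S\ref{examples}, we assume that $\varphi:X\to M$ is a $\P^{s-1}$-bundle with $s\geq2$. Then $M$ is smooth of Picard number one. For a line $f$ in a fiber of $\varphi$, we put $e=E\cdot f\geq0$.

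\begin{lemma}\label{linear}
The morphism $\pi$ embeds every fiber of $\varphi$ as a linear subspace.
\end{lemma}

\begin{proof}
We have to show that the positive integer $\alpha=x\cdot f$ equals one. If $L$ is a rational divisor class with $L\cdot f=-1$, then $\varphi_*(\exp(L)\td(T_{X/M}))=0$. Indeed, since $\varphi^*$ is injective on rational cohomology, this can be checked after base change by $\varphi$. The bundle then has a section, so it is the projectivization of a vector bundle. The assertion now follows from Grothendieck--Riemann--Roch, because all direct images of $\cO(-1)$ vanish.

Taking $L=-x/\alpha$, we see that $-1/\alpha$ is a root of
\[
\chi(X,tx)=\chi(Q,\cO(t))=\frac{(2t+n)(t+1)\cdots(t+n-1)}{n!}.
\]
Hence $\alpha=1$.
\end{proof}

Thus $X=\P(\cU)$ for a subbundle $\cU\subset V\otimes\cO_M$ of rank $s$. The class
\[
y=ex-E
\]
generates $\Pic M$. It has degree one on a line in a fiber of $\pi$, so it is ample on $M$. In particular $e\geq1$. Write $c_1(\cU)=-ay$. Since $\cU^\vee$ is globally generated and nontrivial, $a\geq1$. From $-K_X=nx-(r-1)E$ we obtain
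\begin{equation}\label{canonical}
n=s+e(r-1),\qquad -K_M=(r-1+a)y.
\end{equation}
We put $D_i=x^{n-i}y^i$. Since $\pi_*E^i=0$ for $0<i<r$, we have
\begin{equation}\label{Di}
D_i=2e^i\qquad(0\leq i<r).
\end{equation}

\begin{lemma}\label{cohomology}
All cohomology groups of $\cI_{Z/Q}(e-1)$ vanish. If $s=2$ and $a=1$, then $h^0(\cI_{Z/Q}(e-2))=0$ and $h^1(\cI_{Z/Q}(e-2))=1$.
\end{lemma}

\begin{proof}
We have $H^i(Q,\cI_{Z/Q}(k))=H^i(X,(k-e)x+y)$. For $k=e-1$ this line bundle has degree $-1$ on the fibers of $\varphi$. If $s=2$ and $a=1$, then for $k=e-2$ it is $K_{X/M}$.
\end{proof}

Apply Grothendieck--Riemann--Roch to the exact sequence
\[
0\to T_X\to\pi^*T_Q\to j_*(N/\cO_E(E))\to0.
\]
As $p_k(T_Q)=(n+2-2^k)x^k$, we get
\begin{align}
p_2(T_X)&=(n-2)x^2+(r+1)E^2-2j_*c_1(N),\notag\\
p_3(T_X)&=(n-6)x^3+(1-r)E^3+3E\cdot j_*c_1(N)-3j_*p_2(N).\label{p3}
\end{align}
On the other hand, the relative Euler sequence gives
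\begin{equation}\label{euler}
p_k(T_X)=p_k(T_M)+p_k(\cU\otimes\cO(x))\qquad(k\geq1).
\end{equation}
For $k=2$ we obtain our basic identity:
\begin{equation}\label{basic}
(n-2)x^2+(r+1)E^2-2j_*c_1(N)=sx^2-2axy+p_2(T_M)+p_2(\cU).
\end{equation}
If $s=2$, then $\varphi_*x^2=ay$, so $\varphi_*$ annihilates the right-hand side.

\subsection{Results from projective geometry}\label{quoted}

By the Barth--Larsen theorem \cite{Lar}, a smooth $k$-fold in $\P^{n+1}$ has $H^2=\Z x$ as soon as $2k-(n+1)\geq2$. In view of \eqref{canonical}, in the situation of \S\ref{setup} this gives
\begin{equation}\label{barth}
H^2(Z,\Z)=\Z x\quad\text{if}\quad(e-2)(r-1)+s\geq5.
\end{equation}

\begin{theorem}[{\cite{Zak}}]\label{zak}
Let $Y\subsetneq\P^b$ be a smooth nondegenerate variety of dimension $k$.
\begin{enumerate}
\item A hyperplane is tangent to $Y$ along a set of dimension at most $b-k-1$.
\item If $\Sec Y\neq\P^b$, then $\dim\Sec Y\geq\frac32k+1$.
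\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{IR}}]\label{conic}
Let $Y$ be a smooth, nondegenerate and linearly normal projective $k$-fold on which two general points are joined by an irreducible conic. Then $Y$ is one of the following:
\begin{enumerate}
\item a Fano variety whose Picard group is generated by $\cO_Y(1)$;
\item $v_2(\P^k)$, or its projection from the span of $v_2(\P^t)$ with $0\leq t\leq k-2$;
\item a hyperplane section of a Segre variety $\P^b\times\P^c$ with $b,c\geq2$;
\item a Segre variety $\P^b\times\P^c$ with $b,c\geq1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Proposition 1.3 and Lemma 2.7]{AC}}]\label{AC}
Let $w$ be a general point of a smooth Fano variety $M$, and let $y$ be an ample class with $p_2(T_M)=\mu y^2$. Let $\cH$ be an irreducible component of the normalized space of rational curves $C$ through $w$ with $y\cdot C=1$. Then $\cH$ is smooth and projective of dimension $-K_M\cdot C-2$, and the tangent map $\tau:\cH\to\P(T_wM)$ is finite. Moreover,
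\[
-K_{\cH}\equiv\tfrac12(\mu+\dim\cH)\,\tau^*\cO(1).
\]
\end{theorem}

A Jordan algebra $J$ of rank three has a cubic norm $\det$ and a quadratic adjoint map $\zeta\mapsto\zeta^*=\det(\zeta)\zeta^{-1}$, with $\zeta^{**}=\det(\zeta)\zeta$. If $J$ is simple, it is the algebra of Hermitian $3\times3$ matrices over a composition algebra of dimension $b\in\{1,2,4,8\}$. In that case $\dim J=3b+3$, and $\zeta^*=0$ defines the Severi variety of dimension $2b$. Along this variety the Hessian of $\det$ has rank $b+2$.

\begin{theorem}[{\cite{PR}}]\label{PR}
Every Cremona transformation of bidegree $(2,2)$ is, up to linear changes of coordinates in the source and the target, the adjoint map of a Jordan algebra of rank three.
\end{theorem}

\subsection{Construction of the examples}\label{examples}

We show that each $Z$ in Theorem~\ref{main} lies on a smooth quadric $Q$, and that $\Bl_ZQ$ is a projective bundle for every such $Q$.

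\begin{example}\label{ex:linear}
Let $Z\subset Q$ be linear. The system $|x-E|$ defines a morphism $X\to\P^r$, whose target parametrizes the linear spaces $\Lambda$ containing $Z$ as a hyperplane. The fiber over $\Lambda$ is $\Lambda$ itself if $\Lambda\subset Q$. Otherwise it is the hyperplane of $\Lambda$ residual to $Z$ in $Q\cap\Lambda$. So this morphism is a projective bundle exactly when $Z$ is a maximal linear subspace of $Q$.
\end{example}

\begin{example}\label{ex:quadratic}
Let $V=\C^2\otimes A$ and $Z=\P^1\times\P(A)$. The $2\times2$ minors exhibit $\Bl_Z\P(V)$ as a $\P^3$-bundle over $G(2,A)$, with fiber $\P(\C^2\otimes A')$ over a plane $A'$. A quadric containing $Z$ corresponds to a skew form $\omega$ on $A$, and its rank is twice that of $\omega$. If it is smooth, then $\dim A=2l$ is even, and its blow-up is the part of the bundle lying over $\{\omega=0\}\subset G(2,A)$.

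Similarly, the ten quadrics through $S^{10}$ exhibit $\Bl_{S^{10}}\P^{15}$ as a $\P^7$-bundle over $Q^8$, and the nonzero members of their span have rank $8$ or $16$; see \cite{ESB,Kuz}. The blow-up of a member of rank $16$ is a $\P^7$-bundle over $Q^7$.

Now let $Z'$ be a smooth hyperplane section of $Z=\P^1\times\P^3$ or $Z=S^{10}$, and let $Q'\supset Z'$ be a smooth quadric in the hyperplane. As $Z$ is arithmetically Cohen--Macaulay, $Q'$ extends to a quadric $Q\supset Z$, which is smooth by the above description of the ranks. The fibers of $\Bl_ZQ$ have dimension $\frac12\dim Q$, so none lies in $Q'$. Hence $\Bl_{Z'}Q'=\pi^{-1}(Q')$ is a projective bundle over the same base.
\end{example}

\begin{example}\label{ex:severi}
Let $J$ be a simple Jordan algebra of rank three and dimension $3r+3$, where $r\in\{2,4,8\}$, and let $J_0$ be its traceless part. Let $S\subset\P(J_0)$ be the projection of the Severi variety from the identity. By \cite{IM}, $\Bl_S\P(J_0)$ is a $\P^1$-bundle $\P(\cU)$ whose general fibers are trisecant lines of $S$. The line through $v\notin S$ is spanned by $v$ and the traceless part $(v^2)_0$ of $v^2$. The map $v\mapsto(v^2)_0$ identifies $\cU/\cO(-x)$ with $\cO(E-2x)$.

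Let $h$ be a linear form on $J_0$ that cuts out a smooth hyperplane section $Z$ of $S$, and put $q_h(v)=h((v^2)_0)$. Let $Q\subset\P(\ker h)$ be a smooth quadric containing $Z$. If $v\notin Z$ and $h(v)=q_h(v)=0$, then the trisecant line through $v$ lies in $\P(\ker h)$, hence in $Q$. Therefore $Q$ is defined by $q_h$. Consequently $\Bl_ZQ$ is the zero scheme on $\P(\cU)$ of the section $h$ of $\cU^\vee$. So it is a $\P^1$-bundle over the zero scheme of $h$ in the base.

Such a quadric exists for general $h$. Indeed, take $h(v)=\tr(Hv)$, where $H$ is a traceless diagonal matrix with nonzero entries $h_1,h_2,h_3$. On the three off-diagonal blocks, $q_h$ is $-h_i$ times the norm. The diagonal part of $\ker h$ is spanned by $(h_2-h_3,h_3-h_1,h_1-h_2)$, where $q_h$ takes the value $-9h_1h_2h_3$. Thus $q_h$ is nondegenerate on $\ker h$.
\end{example}

\section{Special cases}

\begin{lemma}\label{e1}
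If $e=1$, then $Z$ is as in {\rm(i)} of Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Suppose that two points of $Z$ span a line not contained in $Q$. Together with a general point of $Q$, they span a plane that meets $Q$ in a smooth conic. The strict transform $C$ of this conic satisfies $y\cdot C\leq0$, so it lies in a fiber of $\varphi$. By Lemma~\ref{linear} the plane lies in $Q$, which is absurd.

Hence every secant line of $Z$ lies in $Q$. It also lies in $Z$, since otherwise $y$ would be negative on its strict transform. So $Z$ is linear, and Example~\ref{ex:linear} applies.
\end{proof}

\begin{lemma}\label{divisibility}
Assume that $s=2$. If $n$ is even, then $a=1$. If $n$ is odd, then $a^{r-1}$ divides $2e$.
\end{lemma}

\begin{proof}
We have $c_2(\cU)=x(ay-x)$ and $\dim M=n-1$, so
\begin{equation}\label{c2}
x^k(ay-x)^ky^{n-2k}=0\qquad(0\leq 2k\leq n).
\end{equation}
If $n=2k$, then \eqref{Di} and \eqref{c2} give $2(ae-1)^k\equiv0\pmod{a^r}$. Hence $a^r$ divides $2$, and $a=1$. If $n=2k+1$, they give $2e(ae-1)^k\equiv0\pmod{a^{r-1}}$.
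\end{proof}

The next lemma covers three cases that lie outside the range of \eqref{barth}.

\begin{lemma}\label{codim2}
Assume that $r=2$. Then $(s,e)$ is neither $(3,3)$ nor $(2,4)$. If $(s,e)=(2,3)$, then $a=1$.
\end{lemma}

\begin{proof}
In all three cases $n\geq5$, so $[Z]=\frac d2x^2$ with $d=\deg Z$, and $D_2=2e^2-d$. The excess intersection formula reads
\begin{equation}\label{excess}
\pi^*\iota_*\gamma=j_*\bigl(\gamma\cdot(c_1(N)-E)\bigr)\qquad(\gamma\in H^*(Z)).
\end{equation}
Taking $\gamma=1$, we see that the left-hand side of \eqref{basic} is $(n-2-d)x^2+E^2$.

Suppose that $(s,e)=(3,3)$, so $n=6$. Comparing the coefficients of $x^2$ and $x$ in \eqref{basic} over $H^*(M)$, we find $d=10$ and $a=3$. By \eqref{canonical} and \cite{KO}, $M\cong Q^4$. The classes $\sigma_i=\varphi_*x^{2+i}$ satisfy
\[
\sigma_1=3y,\qquad\sigma_2y^2=D_2=8,\qquad\sigma_3y=D_1=6,\qquad\sigma_4=D_0=2.
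\]
Since $c(\cU)=(\sum\sigma_i)^{-1}$ and $\cU$ has rank three,
\[
0=c_4(\cU)=\sigma_1^4-3\sigma_1^2\sigma_2+2\sigma_1\sigma_3+\sigma_2^2-\sigma_4=\sigma_2^2-20.
\]
But the two classes of planes form an orthonormal basis of $H^4(Q^4)$, and the coordinates of $\sigma_2$ in this basis add up to $8$. Hence $\sigma_2^2\geq32$, a contradiction.

From now on let $s=2$. Applying $\varphi_*$ to \eqref{basic} gives $d=e^2+e-2e/a$. If $e=3$, then $a$ divides $6$ and $D_2=6+6/a$. By \eqref{c2} with $k=2$, we have $a^2D_3=2aD_2-D_1=12a+6$. This forces $a=1$.

Finally suppose that $e=4$. Then $n=6$, so $a=1$ by Lemma~\ref{divisibility}, and $d=12$. Equation \eqref{c2} for $k=3,2,1$ yields
\[
(D_0,\dots,D_5)=(2,8,20,38,56,56).
\]
Put $\beta=\iota_*c_1(N)=-\pi_*E^3$. From $38=x^3(4x-E)^3=128-144+x^3\beta$ we get
\[
\beta=27x^3+\eta,\qquad\text{where }\eta\in H^6(Q)\text{ and }x\eta=0.
\]
By \eqref{excess} with $\gamma=c_1(N)$ and the equality $j_*c_2(N)=E\cdot[Z]$, formula \eqref{p3} becomes $p_3(T_X)=-E^3+36x^2E-3\beta$. Therefore
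\[
p_3(T_M)=p_3(T_X)-(2x-y)^3=-9x^3+24x^2y-18xy^2+2y^3-3\eta.
\]
Multiply by $y^3$. Since $\dim M=5$, we obtain $0=-6-3\eta y^3$. On the other hand $\eta y^3=-\eta E^3=\eta\beta=\eta^2$. Hence $\eta^2=-2$ and $\beta^2=2\cdot27^2-2=1456$. But the self-intersection formula gives $\beta^2=c_1(N)^2c_2(N)=6x^2c_1(N)^2$, which is divisible by $3$. This is a contradiction.
\end{proof}

In the next proof we extend a quadratic birational map onto a quadric to a Cremona transformation. This device is used for special quadratic transformations by Staglian\`o \cite{Sta}. Here the map has first to be constructed, and its image is not known in advance to be smooth.

\begin{proposition}\label{severi}
If $s=2$, $e=3$ and $a=1$, then $Z$ is as in {\rm(vi)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Here $n=3r-1$ and $\dim Z=2r-1$.

\emph{Step 1: a quadratic map on $V$.}
The line bundle $\cU/\cO(-x)\cong\cO(E-2x)$ is a subbundle of $V\otimes\cO_X/\cO(-x)$. It defines a section of $(V\otimes\cO_Q/\cO_Q(-1))(2)$ whose ideal of zeros generates $\cO_X(-E)$. This ideal is contained in $\cI_{Z/Q}$ and surjects onto $N^\vee$, so it equals $\cI_{Z/Q}$. As $H^1(\cO_Q(1))=0$, the section lifts to a quadratic map $m:V\to V$. Thus $Z$ is defined in $Q$, as a scheme, by $v\wedge m(v)=0$. For $v\in Q\setminus Z$, the fiber of $\cU$ containing $v$ is $\langle v,m(v)\rangle$, and this plane is stable under $m$.

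It follows that $m(v,m(v))=\sigma(v)v+\ell(v)m(v)$ over $Q\setminus Z$. Since $r\geq2$, the functions $\sigma$ and $\ell$ extend to forms of degrees two and one. After replacing $m(v)$ by $m(v)-\frac23\ell(v)v$, which changes $\sigma$, we may assume that
\begin{equation}\label{mm}
m(v,m(v))=\sigma(v)v\qquad\text{whenever }q(v)=0.
\end{equation}
Write $m=m(v)$, $\sigma=\sigma(v)$ and $\nu=\sigma(v,m)$. Differentiating \eqref{mm} in the direction $m$, inside the isotropic plane $\langle v,m\rangle$, gives $m(m)=2\nu v-\sigma m$. Then \eqref{mm} at the vector $m$ gives $\sigma(m)=\sigma^2$.

On $\tV=V\oplus\C$ define
\[
z^\#=(m(v)-tv,\ t^2-\sigma(v)),\qquad q(z)=q(v)\qquad\text{for }z=(v,t).
\]
Substituting the three identities just obtained, we find that
\begin{equation}\label{sharp}
z^{\#\#}=(t^3-3t\sigma+2\nu)z\quad\text{and}\quad q(z^\#)=0\qquad\text{whenever }q(z)=0.
\end{equation}

\emph{Step 2: a birational map onto a quadric.}
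Put $W=\tV\oplus\C$, and define $\Psi:\tV\to W$ by $\Psi(z)=(z^\#,q(z))$. Its base scheme $\tZ\subset\P(\tV)=\P^{3r+1}$ is the graph of the section $t\in H^0(\cO_Z(1))$ given by $m(v)=tv$. In particular $\tZ\cong Z$.

By Lemma~\ref{cohomology}, $Q$ is the only quadric containing $Z$. Hence $t$ is not the restriction of a linear form, for otherwise $v\wedge m(v)$ would vanish on $Q$. The same lemma now shows that $\tZ$ is nondegenerate and linearly normal. Modulo the components of $z^\#$, any quadratic form on $\tV$ is a form in $v$ alone. So the components of $\Psi$ span all quadrics through $\tZ$.

By \eqref{sharp} we can write
\[
z^{\#\#}=F(z)z+q(z)c(z),
\]
where $F$ is a cubic form with $F(0,1)=1$ and $c$ is a quadratic map. The left-hand side vanishes to order two along $\tZ$. Hence on $\tZ$ we have $F=0$ and $dF\otimes z+dq\otimes c(z)=0$. As $dq\neq0$ there, $c(z)=\lambda(z)z$ and $dF=-\lambda\,dq$ on $\tZ$, for a section $\lambda$ of $\cO_{\tZ}(1)$. Extend $\lambda$ to a linear form, and replace $(F,c)$ by $(F+\lambda q,\,c-\lambda z)$. Now $F$ is singular along $\tZ$, and $c$ vanishes on $\tZ$. So $c$ is a linear function of $\Psi$, and there is a quadratic map $\Theta:W\to\tV$ with
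\begin{equation}\label{inverse}
\Theta(\Psi(z))=F(z)z.
\end{equation}

Likewise $q(z^\#)$ is the product of $q(z)$ and a quadric through $\tZ$, which we write as $\ell_0(\Psi(z))$ with $\ell_0$ linear. For $\xi=(\xi',\xi'')\in W$, put $G(\xi)=q(\xi')-\xi''\ell_0(\xi)$. The quadric $Y=\{G=0\}\subset\P(W)$ has rank at least $n+2$, so it is irreducible with singular locus of dimension at most one. By \eqref{inverse}, $\Psi$ maps $\P(\tV)$ birationally onto $Y$.

The secant variety of $\tZ$ lies in $\{F=0\}$, and it is a hypersurface by Theorem~\ref{zak}(ii). It is singular along the nondegenerate variety $\tZ$, so its degree is at least three. Thus $F$ is irreducible and $\Sec\tZ=\{F=0\}$. The triple points of $F$ form a proper linear subspace, so $F$ has multiplicity exactly two along $\tZ$.

\emph{Step 3: extension to a Cremona transformation.}
Let $P$ be the blow-up of $\P(\tV)$ along $\tZ$, with hyperplane class $H$ and exceptional divisor $\widetilde E$. Let $\psi:P\to Y$ be the morphism induced by $\Psi$, let $D\in|3H-2\widetilde E|$ be the strict transform of $\Sec\tZ$, and put $B=\psi(D)$. By \eqref{inverse}, the components of $\Theta$ pull back to a basis of the system $D+|H|$. Hence the quadrics through $B$ are spanned by $G$ and the components of $\Theta$. The morphism $\psi$ embeds each fiber $\P^{r+1}$ of $\widetilde E\to\tZ$, and $D$ contains a hypersurface of that fiber. So $\dim B\geq r\geq2$, and $dG\neq0$ at a general point of $B$.

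Since $\Psi(\Theta(\xi))$ is proportional to $\xi$ on $Y$, we can write
\[
\Psi(\Theta(\xi))=F'(\xi)\xi-G(\xi)c'(\xi),
\]
with $F'$ cubic, $F'|_Y\neq0$ and $c'$ quadratic. The left-hand side vanishes to order two along $B$. As in Step~2, it follows that $c'(\xi)=\lambda'(\xi)\xi$ on $B$, for some $\lambda'\in H^0(\cO_B(1))$. We have
\[
H^1(P,2H-\widetilde E-D)=H^1(P,\widetilde E-H)=0.
\]
So $\psi^*\lambda'$ extends from $D$ to a section of $2H-\widetilde E$, which means that $\lambda'$ is the restriction of a linear form on $W$. Replacing $(F',c')$ by $(F'-\lambda'G,\,c'-\lambda'\xi)$, we may assume that $c'$ vanishes on $B$. Then $c'=A\circ\Theta+G\,\xi_0$ for a linear map $A:\tV\to W$ and a vector $\xi_0\in W$.

Put $J=\tV\oplus\C$, and define
\[
\widehat\Psi(z,u)=\Psi(z)+uAz+u^2\xi_0,\qquad\widehat\Theta(\xi)=(\Theta(\xi),G(\xi)).
\]
Then $\widehat\Psi(\widehat\Theta(\xi))=F'(\xi)\xi$. The components of $\widehat\Psi$ have no common factor, as this holds for $\Psi$. So $\widehat\Psi$ is a Cremona transformation of bidegree $(2,2)$. By Theorem~\ref{PR}, $J$ is a Jordan algebra of rank three whose adjoint is $\widehat\Psi$ followed by a linear isomorphism. Thus $\tZ$ is the scheme-theoretic intersection of $\{\zeta^*=0\}$ with $\P(\tV)$. By \eqref{inverse}, $\det|_{\tV}$ is a nonzero multiple of $F$.

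\emph{Step 4: the algebra $J$ is simple.}
Let $R$ be the radical of $J$. An element of $J$ is invertible if and only if it is invertible modulo $R$. Since $\det$ is irreducible, $J/R$ is simple of rank three, and the norm and the adjoint are compatible with $J\to J/R$. Write $\dim J/R=3b+3$, so that $\dim R=3(r-b)$.

Suppose that $b<r$. Projection from $\P(R)$ maps $\tZ\setminus\P(R)$ into a Severi variety of dimension $2b<\dim\tZ$. Hence $\tZ$ meets $\P(R)$. At a common point, the differential of the adjoint takes values in $R$. Its rank on $\tV$ is the codimension $r+2$ of the smooth scheme $\tZ$. So $3(r-b)\geq4$, and $r-b\geq2$.

Now let $z\in\tZ$ be general. The quadratic form $F(z,\cdot,\cdot)$ is nonzero of rank at most $b+2$. As $F$ is singular along $\tZ$, this form vanishes on $\tZ$ and has $\widehat T_z\tZ$ in its kernel. By Terracini's lemma, projection from $\widehat T_z\tZ$ maps $\tZ$ onto a nondegenerate hypersurface of $\P^{r+1}$, with general fibers of dimension $r-1$. This hypersurface is therefore a quadric of rank at most $b+2$, and its general tangent hyperplane is tangent in dimension at least $r-b$. We obtain a hyperplane of $\P(\tV)$ tangent to $\tZ$ in dimension at least $(r-1)+(r-b)>r$. Project $\tZ$ isomorphically into $\P^{3r}$ from a point of this hyperplane outside $\Sec\tZ$. The result contradicts Theorem~\ref{zak}(i).

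Hence $J$ is simple, $r\in\{2,4,8\}$, and $\tZ$ is a smooth hyperplane section of the Severi variety of $J$. Finally, $Z$ is the projection of $\tZ$ from the point $(0,1)\in\tV$, at which $\det$ does not vanish.
\end{proof}

\section{Proof of the main theorem}

\subsection{The case where $e=2$}

\begin{theorem}\label{e2}
If $e=2$, then $Z$ is as in one of {\rm(ii)--(v)} of Theorem~\ref{main}.
\end{theorem}

Assume that $e=2$. By \eqref{canonical},
\[
n=s+2r-2,\qquad\dim Z=s+r-2,\qquad\dim M=2r-1.
\]
By Lemma~\ref{cohomology}, $Z\subset\P(V)$ is nondegenerate and linearly normal. If $s=2$, then $a=1$ by Lemma~\ref{divisibility}, so $h^1(\cI_{Z/Q})=1$ by Lemma~\ref{cohomology}. This is impossible for connected $Z$. Hence $s\geq3$.

Let $w\in M$ be general. The fiber $\Sigma$ of $E\to M$ over $w$ is a smooth quadric of dimension $s-2$, which $\pi$ identifies with the scheme $\P(\cU_w)\cap Z$. Its normal bundle in $E$ is trivial, so there is an exact sequence
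\begin{equation}\label{normal}
0\to T_{E/Z}|_\Sigma\to T_wM\otimes\cO_\Sigma\to N_{\Sigma/Z}\to0.
\end{equation}

\begin{lemma}\label{conics}
We have $\Sec Z=\P(V)$. A general conic $C\subset\Sigma$ satisfies $c_1(N)\cdot C=3r$ and $N_{\Sigma/Z}|_C\cong\cO_{\P^1}(1)^{\oplus r}$. In particular, two general points of $Z$ are joined by an irreducible conic in $Z$.
\end{lemma}

\begin{proof}
Consider the pairs of vectors $(z,z')$ lying over the same quadric $\Sigma$, as $w$ varies. Their sums dominate the cone over $Q$. By generic smoothness, for a general such pair the space $\widehat T_zZ+\widehat T_{z'}Z$ contains the hyperplane $(z+z')^\perp$. Rescaling $z'$ changes this hyperplane, so
\[
\widehat T_zZ+\widehat T_{z'}Z=V.
\]
This proves that $\Sec Z=\P(V)$.

The bundle $N_{\Sigma/Z}\otimes\cO(-x)$ is a subbundle of rank $r$ of the trivial bundle with fiber $V/\cU_w\cong\C^{2r}$. We have just seen that its fibers at $z$ and $z'$ are complementary. So it has no nonzero section on a smooth conic $C\subset\Sigma$ through these points. Thus all summands of $N_{\Sigma/Z}|_C$ have degree at most one.

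Intersecting \eqref{basic} with the plane of $C$ gives $n-2+4(r+1)-2c_1(N)\cdot C=s$, that is, $c_1(N)\cdot C=3r$. Hence
\[
\deg N_{\Sigma/Z}|_C=2n-3r-2(s-2)=r,
\]
and every summand has degree one. It follows that $T_Z|_C$ is ample, which gives the last assertion.
\end{proof}

\begin{lemma}\label{rle4}
If $Z$ is a Fano variety with $\Pic Z=\Z x$, then $c_1(N)=\frac{3r}2x$ and $r\in\{2,4\}$.
\end{lemma}

\begin{proof}
Lemma~\ref{conics} gives the formula for $c_1(N)$, so $r$ is even. Suppose that $r\geq6$. The two descriptions of $X$ give $3=b_4(X)=b_4(M)+2$. Therefore $x^2,xy,y^2$ form a basis of $H^4(X,\mathbb Q)$, and we can write $p_2(T_M)=\mu y^2$ and $p_2(\cU)=\kappa y^2$. The coefficients of $xy$ and $y^2$ in \eqref{basic} give
\[
a=\frac r2+2,\qquad\mu+\kappa=r+1.
\]

The variety $Z$ contains a line $\ell$. For $s\geq4$ there is one in $\Sigma$. For $s=3$, the discriminant of the family of conics $E\to M$ is a section of $(2a-3)y\neq0$, so some fiber contains a line.

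Since $y$ is nef on $E=\P(N)$, the bundle $N^\vee(2)|_\ell$ is nef. It has rank $r$ and degree $r/2$, so it has at least $r/2\geq3$ trivial summands. Three of them define a threefold $\Gamma=\ell\times\P^2\subset E$, on which $x$ and $y$ are the hyperplane classes of the two factors. On $\Gamma$ we have $E^3=6$, $xE^2=1$ and $p_2(N)=0$, and classes of degree three from $M$ vanish. Evaluating \eqref{p3} and \eqref{euler} on $\Gamma$, we find
\[
6(1-r)+\frac{9r}2=3\kappa.
\]
Hence $\kappa=2-\frac r2$ and $\mu=\frac{3r}2-1$.

Consider the lines in the fibers of $E\to Z$ that meet $\Sigma$. They form an irreducible family, and $\varphi$ maps them to rational curves of $y$-degree one through $w$. Let $\cH$ be the component containing these curves, as in Theorem~\ref{AC}. By \eqref{canonical}, $\dim\cH=r+a-3=\mu$. So $-K_\cH\equiv(\dim\cH)\,\tau^*\cO(1)$. By \cite{KO}, $\cH$ is a quadric and $h^0(\tau^*\cO(1))=\frac{3r}2+1$.

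On the other hand, $\tau(\cH)$ spans $\P(T_wM)$. Otherwise \eqref{normal} would give a surjection $N_{\Sigma/Z}\to\cO_\Sigma$, contrary to Lemma~\ref{conics}. Thus $2r-1\leq\frac{3r}2+1$, which contradicts $r\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{e2}]
By Lemma~\ref{conics}, Theorem~\ref{conic} applies to $Z$. We have $\dim Z\geq3$ and $n+1=2\dim Z+3-s\leq2\dim Z$. Among the varieties in (ii)--(iv) of that theorem, this leaves only $\P^2\times\P^2$, the Segre variety $\P^1\times\P^{r+1}$ with $s=4$, and the scroll $S(1,\dots,1,2)$ with $s=3$. The first is excluded because $\Sec Z=\P(V)$. The second gives case (ii) of Theorem~\ref{main}, by Example~\ref{ex:quadratic}.

The scroll is a smooth hyperplane section $\{h=0\}$ of $\P^1\times\P(A)$, where $\dim A=r+2$, and $Q$ is the restriction of the quadric of a skew form $\omega$. Then $X$ is the preimage of $\{h=0\}$ in the $\P^3$-bundle over $\{\omega=0\}\subset G(2,A)$. The map $X\to G(2,A)$ is defined by sections of $y$ and has connected fibers, so its fibers are those of $\varphi$. The form $h$ vanishes on $\C^2\otimes A_0$ for a subspace $A_0\subset A$ of dimension $r$. If $r\geq3$, then $A_0$ contains an $\omega$-isotropic plane, over which the fiber is $\P^3$. This contradicts $s=3$. So $r=2$, which is case (iii).

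It remains to treat the case of Lemma~\ref{rle4}, where $-K_Z=(s-2+\frac r2)x$. If $r=2$, then $Z$ is a del Pezzo $s$-fold with $h^0(\cO_Z(1))=s+4$. It has degree five, so it is a linear section of $G(2,5)$ by \cite{Fuj}. All quadrics containing it have rank at most six, whereas $q$ has rank $s+4\geq7$. This is a contradiction.

If $r=4$, then $Z$ has dimension $s+2$ and index $s$, and $h^0(\cO_Z(1))=s+8$. It is a Fano variety of coindex three and genus seven. By \cite{Muk}, it is a transversal section of $S^{10}$ by a linear space $\P(V)\subset\P^{15}$ of codimension $k=8-s\leq5$. The quadric $Q$ extends to a quadric $\widehat Q\supset S^{10}$ of rank at least $11$, which is therefore smooth. Moreover $X$ is the preimage of $\P(V)$ in the $\P^7$-bundle $\Bl_{S^{10}}\widehat Q\to Q^7$, and the fibers of $X\to Q^7$ are those of $\varphi$.

Suppose that $k\geq2$. Then some hyperplane containing $\P(V)$ is tangent to $\widehat Q$, and it contains a fiber $\P^7$ through the point of tangency. This $\P^7$ meets $\P(V)$ in dimension at least $8-k=s$, a contradiction. Hence $k\leq1$, and we are in case (iv) or (v).
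\end{proof}

\subsection{The case where $e\geq3$}

\begin{theorem}\label{e3}
If $e\geq3$, then $s=2$, $e=3$, and $Z$ is as in {\rm(vi)} of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Suppose first that $s\geq3$. By Lemma~\ref{codim2} and \eqref{barth}, $c_1(N)=kx$ for an integer $k$. Intersecting \eqref{basic} with a plane in a fiber of $\varphi$, we get
\[
e(r-1)-2+(r+1)e^2-2ke=0.
\]
So $e$ divides $2$, a contradiction. Hence $s=2$.

Suppose next that $e\geq4$. Again $c_1(N)=kx$ with $k\in\Z$, by Lemma~\ref{codim2} and \eqref{barth}. Applying $\varphi_*$ to \eqref{basic} gives
\begin{equation}\label{rank2}
ae(r-1)+(r+1)e(ae-2)=2k(ae-1).
\end{equation}
Multiplying by $a$ and reducing modulo $ae-1$, we see that
\begin{equation}\label{divides}
ae-1\quad\text{divides}\quad a(r-1)-(r+1).
\end{equation}
For $a=1$ this says that $e-1$ divides $2$, which is false. So $a\geq2$. By Lemma~\ref{divisibility}, $n=2+e(r-1)$ is odd and $a^{r-1}$ divides $2e$. In particular, $e$ is odd and $r$ is even.

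If $r=2$, then \eqref{divides} forces $a=3$. Then \eqref{rank2} gives $2k=3e$, although $e$ is odd. If $r\geq4$, then $e\geq2^{r-2}\geq r$, so
\[
0<a(r-1)-(r+1)<ae-1,
\]
contrary to \eqref{divides}.

Therefore $e=3$. We have $a=1$, by Lemma~\ref{divisibility} if $r\geq3$ and by Lemma~\ref{codim2} if $r=2$. Proposition~\ref{severi} completes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Examples~\ref{ex:linear}, \ref{ex:quadratic} and \ref{ex:severi} show that the varieties in the list give projective bundles with the stated invariants. Conversely, if $\Bl_ZQ^n$ is a projective bundle, then $Z$ is in the list by Lemma~\ref{e1}, Theorem~\ref{e2} or Theorem~\ref{e3}, according as $e=1$, $e=2$ or $e\geq3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C.~Araujo and A.-M.~Castravet, \emph{Polarized minimal families of rational curves and higher Fano manifolds}, Amer. J. Math. \textbf{134} (2012).

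\bibitem{BSV} A.~Bansal, S.~Sarkar and S.~Vats, \emph{Extremal contraction of projective bundles}, arXiv:2409.05091.

\bibitem{CK} B.~Crauder and S.~Katz, \emph{Cremona transformations with smooth irreducible fundamental locus}, Amer. J. Math. \textbf{111} (1989).

\bibitem{ESB} L.~Ein and N.~Shepherd-Barron, \emph{Some special Cremona transformations}, Amer. J. Math. \textbf{111} (1989).

\bibitem{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GN} S.~Galkin and D.~S.~Nagaraj, \emph{Projective bundles and blow-ups of projective spaces}, arXiv:2006.12112.

\bibitem{IM} A.~Iliev and L.~Manivel, \emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. \textbf{585} (2005).

\bibitem{IR} P.~Ionescu and F.~Russo, \emph{Conic-connected manifolds}, J. Reine Angew. Math. \textbf{644} (2010).

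\bibitem{KO} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).

\bibitem{Kuz} A.~Kuznetsov, \emph{On linear sections of the spinor tenfold. I}, Izv. Math. \textbf{82} (2018).

\bibitem{Lar} M.~E.~Larsen, \emph{On the topology of complex projective manifolds}, Invent. Math. \textbf{19} (1973).

\bibitem{Li} D.~Li, \emph{Projective bundles and blowing ups}, C. R. Math. Acad. Sci. Paris \textbf{359} (2021).

\bibitem{Muk} S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989).

\bibitem{MOS} R.~Mu\~noz, G.~Occhetta and L.~E.~Sol\'a Conde, \emph{A classification theorem on Fano bundles}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem{ORS} G.~Occhetta, E.~A.~Romano and L.~E.~Sol\'a Conde, \emph{Manifolds with two projective bundle structures}, arXiv:2001.06215.

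\bibitem{Pes} C.~Peskine, \emph{Order $1$ congruences of lines with smooth fundamental scheme}, arXiv:1601.03951.

\bibitem{PR} L.~Pirio and F.~Russo, \emph{Extremal varieties $3$-rationally connected by cubics, quadro-quadric Cremona transformations and rank $3$ Jordan algebras}, arXiv:1109.3573; published as \emph{The XJC-correspondence}, J. Reine Angew. Math. \textbf{716} (2016).

\bibitem{Ray} N.~Ray, \emph{Examples of blown up varieties having projective bundle structures}, Proc. Indian Acad. Sci. Math. Sci. \textbf{130} (2020).

\bibitem{Sar} S.~Sarkar, \emph{Smooth blow up structures on projective bundles}, arXiv:2412.00021.

\bibitem{Sta} G.~Staglian\`o, \emph{On special quadratic birational transformations of a projective space into a hypersurface}, Rend. Circ. Mat. Palermo \textbf{61} (2012).

\bibitem{Vats} S.~Vats, \emph{Correspondence between projective bundles over $\P^2$ and rational hypersurfaces in $\P^4$}, arXiv:2312.09096.

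\bibitem{Zak} F.~L.~Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. \textbf{127}, American Mathematical Society, 1993.

\end{thebibliography}

\end{document}
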